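# Online Sketches at Every Scale: Mistake Bounds and Minimax Regret for Bandit Multiclass Classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We introduce a weighted Littlestone dimension $W$ for online multiclass classification with bandit feedback and $K$ labels. For every class, the optimal randomized mistake bound lies between $W/2$ and $9W\ln(2K)$. The worst-case gap between adaptive and oblivious adversaries is $\Theta(\log K)$. In the agnostic setting, every class admits regret $O(W^{1/3}T^{2/3}\log T)$, and this rate is optimal up to the logarithm. These results answer questions of Daniely and Helbertal (2013) and of Filmus, Hanneke, Mehalel and Moran (2024). The agnostic algorithm applies the online sketches and sparse updates that Huh and Kandasamy used for pricing, at all scales simultaneously.

## 1. Problem and results

### Setting

Fix a class $H\subseteq Y^X$ with $|H|\ge2$. In round $t$, an adversary chooses $(x_t,y_t)$ and reveals $x_t$. The learner draws a prediction $\hat y_t$ and learns only whether $\hat y_t=y_t$.

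For $V\subseteq H$, write $V(x)=\{h(x):h\in V\}$ and $V_{x,y}=\{h\in V:h(x)=y\}$. We use the following quantities.

- $K=\sup_x|H(x)|\le|Y|$ is the effective number of labels.
- $L$ is the Littlestone dimension.
- $B$ is the bandit Littlestone dimension. It equals the optimal mistake bound of deterministic bandit learners [5].
- $M_{\rm obl}$ is the optimal expected number of mistakes of a randomized learner on sequences fixed in advance and labelled by some $h\in H$.
- $M_{\rm ad}$ is the same quantity against the adaptive adversary of [8]. This adversary knows the past and the learner's current distribution, but not the current draw. It may choose any $(x_t,y_t)$ such that some $h\in H$ with $h(x_t)=y_t$ is consistent with all earlier feedback.
- $R_T$ is the minimax expected regret relative to the best $h\in H$, over arbitrary length-$T$ sequences fixed in advance.

Note that $M_{\rm obl}\le M_{\rm ad}\le B$.

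### Best previously known results

With full information, the optimal mistake bound is $\Theta(L)$ [5]. The optimal regret is $\Theta(\sqrt{LT})$ for $T\ge L$, with the last logarithm recently removed by Ashkezari and Ben-David [1]. With bandit feedback, polynomial gaps remained in three problems.

**Randomized mistake bounds.** The best general bounds were [5, 6, 8]
$$\tfrac12\max\{L,K-1\}\le M_{\rm obl}\le M_{\rm ad}\le\min\{B,\,O(|Y|L)\}.$$
The two ends can be quadratically far apart. Daniely and Helbertal [6] and Raman et al. [14] asked whether $B$ quantifies $M_{\rm obl}$. Filmus et al. [8] showed that it does not, which left the problem of finding a dimension that does.

**Adaptivity.** Filmus et al. proved $M_{\rm ad}=O(|Y|\log|Y|)\,M_{\rm obl}$. They exhibited a gap of $\Omega(|Y|)$ for the more general *pattern classes*. They describe the existence of such a gap for concept classes as a main problem left open by their work.

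**Agnostic regret.** For $T\ge\max\{L,2\}$, the known bounds were [5, 6, 14]
$$\Omega(\sqrt{LT})\le R_T\le\min\Big\{e\sqrt{|Y|LT\log(T|Y|)},\ 8\sqrt{LBT\log T}\Big\}.\tag{1}$$
Daniely and Helbertal asked for a tighter characterization, and whether $B$ quantifies the regret.

Two related results do not answer these questions. Erez et al. [7] determined the worst-case regret in terms of the cardinality $|H|$. Hanneke, Meng, Moran and Shaeiri [9] characterized realizable bandit PAC learning from i.i.d. data.

### New results

A *tree shattered by* a nonempty $V\subseteq H$ is a finite rooted tree with these properties:

- Each internal node carries an instance and has at least two children.
- The edges from a node to its children carry distinct labels.
- The examples along each root-to-leaf path are consistent with some $h\in V$.

**Definition.** A node with $m\ge2$ children has weight $m-1$, and leaves have weight $0$. The *value* of a tree is the least total weight of a root-to-leaf path. The *weighted Littlestone dimension* $W(V)$ is the supremum of the values of the trees shattered by $V$. Write $W=W(H)$.

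Allowing only binary trees gives $L$. Trees of depth one give $K-1$. Hence $W\ge\max\{L,K-1\}$. If $W=\infty$, Lemma 2 below shows that $H$ is not learnable, so we otherwise assume $W<\infty$.

**Theorem 1 (mistake bound).** For every class,
$$W/2\le M_{\rm obl}\le M_{\rm ad}\le9W\ln(2K).$$

In particular, $W\le2B$.

**Theorem 2 (adaptivity).** For every class, $M_{\rm ad}\le18\ln(2K)\,M_{\rm obl}$. For every $k\ge4$, some class with $2k$ labels has $M_{\rm obl}\le11k$ and $M_{\rm ad}\ge(k\ln k)/16$.

**Theorem 3 (regret).** For every class and horizon,
$$\tfrac12\min\{T,W\}\le R_T\le19\big(\lceil\log_2K\rceil^2\,W\ln(KT+1)\big)^{1/3}T^{2/3}.$$
The upper bound also holds against adaptive adversaries.

Since $R_T\le T$ and $K\le W+1$, this gives $R_T=O(W^{1/3}T^{2/3}\log(2T))$.

Let $T_\varepsilon$ be the least horizon from which onward $R_T\le\varepsilon T$. For every class and every $\varepsilon<1/2$, Theorem 3 gives
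$$W/(2\varepsilon)\le T_\varepsilon\le O\big(W\varepsilon^{-3}\log^3(W/\varepsilon)\big).$$
At any fixed accuracy, agnostic learning therefore takes $\tilde\Theta(W)$ rounds. The earlier bounds were $\Omega(K+L)$ and $\tilde O(KL)$.

**Theorem 4 (minimax rates).** In each case below, the supremum of $R_T$ over the stated classes is $\Omega(\Phi)$ and $O(\Phi\log T)$, with absolute constants. All parameters are integers.

(a) Classes with $|Y|\le K_0$, $L\le L_0$ and $W\le W_0$, where $K_0\ge8$, $L_0\ge16$ and $T\ge W_0\ge2\max\{K_0,L_0\}$:
$$\Phi=\min\big\{W_0^{1/3}T^{2/3},\ \sqrt{K_0L_0T}\big\}.$$

(b) Classes with $B\le B_0$, where $T\ge B_0\ge32$:
$$\Phi=\min\big\{B_0^{1/3}T^{2/3},\ B_0\sqrt T\big\}.$$

Thus the natural analogue $\tilde O(\sqrt{BT})$ of the full-information bound is false. It fails by a factor of about $\sqrt B$ at $T=B^4$.

### Method and credit

Huh and Kandasamy [10] use two devices.

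- Their *online sketch* describes a comparator by the few rounds on which a lazy learner is inaccurate. Coarser accuracy gives a shorter description. Encoding by mistakes goes back to Ben-David, Pál and Shalev-Shwartz [3].
- Their *sparse update* feeds each round to an expert algorithm with a small probability $\rho$. This effectively multiplies the description length by $1/\rho$.

We measure accuracy by list size. A sketch that locates the label within a list of size $k$ has description length $\tilde O(W/k)$. Bandit exploration among about $k$ labels implements a sparse update with $\rho\propto1/k$. The factors of $k$ cancel at every scale.

Several other ideas are borrowed. Trees of fixed higher arity and list experts appear in Moran et al. [12]. The dimension $W$ is an online counterpart of the bandit DS dimension of [9], whose algorithm also shrinks lists in stages. Building lists by multiplicative weights appears in Cohen et al. [4]. The pool of subclasses in Section 3 follows [2, 6]. The example in Section 4 is inspired by the separations in [8]. Long [11] used linear functions over finite fields for deterministic bandit lower bounds.

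## 2. Two properties of the dimension

Order $V(x)$ by nonincreasing $W(V_{x,y})$, breaking ties in a fixed way. The position of $y$ in this order is its *rank* in $V(x)$.

**Lemma 1.** If $y$ has rank $j$ in $V(x)$, then $W(V_{x,y})\le W(V)-(j-1)$.

*Proof.* For $j=1$ this is monotonicity. For $j\ge2$, put $x$ at the root, with edges for the first $j$ labels. Below each such label $y'$, attach an optimal tree for $V_{x,y'}$. The resulting tree is shattered by $V$ and has value $j-1+W(V_{x,y})$. ∎

**Lemma 2.** Every learner makes at least $\frac12\min\{T,W\}$ expected mistakes on some fixed realizable sequence of length $T$.

*Proof.* Take a shattered tree of value at least $s=\min\{T,W\}$. Walk from the root to a leaf, choosing uniformly random children. At a node with $m$ children, present the corresponding example $m-1$ times, and call these rounds a block. Truncate the sequence after $s$ rounds, and pad it to length $T$ with consistent examples.

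Condition on the learner's coins and on everything before a block. The block's label is uniform over $m$ values. Until its first success in the block, the learner follows a fixed sequence of guesses. Its $i$th prediction is therefore correct with probability at most $i/m$.

The number $r\le m-1$ of retained rounds in the block is determined before the block starts. These rounds cause at least $r-\frac{r(r+1)}{2m}\ge r/2$ expected mistakes. Summing over blocks gives $s/2$, and some fixed sequence attains at least this average. ∎

This proves the lower bounds in Theorems 1 and 3.

## 3. The upper bound in Theorem 1

The learner keeps a class $V$, initially $H$, and a pool of nonempty subclasses, initially $\{H\}$. A pool member $U$ has mass $(2K)^{L(U)}$. Let $\Psi$ be the total mass.

On instance $x_t$, each $U$ votes for a label $y\in U(x_t)$ maximizing $L(U_{x_t,y})$. Every other $y'\in U(x_t)$ has $L(U_{x_t,y'})\le L(U)-1$. Otherwise, two trees could be joined into a binary tree of depth $L(U)+1$.

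There are two kinds of rounds.

- **Majority round.** Some label receives mass greater than $\Psi/2$. Predict it. If it is wrong, replace each $U$ that voted for it by the nonempty classes $U_{x_t,y}$ with $y\ne\hat y_t$.
- **Exploration round.** No label receives mass greater than $\Psi/2$. Predict the label of rank $j\ge2$ in $V(x_t)$ with probability $\frac1{2(j-1)\ln(2K)}$, and the label of rank $1$ with the remaining probability. If the prediction is correct, replace $V$ by $V_{x_t,y_t}$ and each $U$ by $U_{x_t,y_t}$, discarding empty classes.

Since $\sum_{i<K}1/i\le\ln(2K)$, the label of rank $1$ has probability at least $1/2$.

Every hypothesis consistent with the feedback stays in $V$ and in some pool member. Hence $y_t\in V(x_t)$ and $\Psi\ge1$ at all times.

Let $A_0$ count mistakes in majority rounds, and let $A_1$ count successes in exploration rounds. In a majority mistake, every class that voted for $\hat y_t$ loses at least half its mass. In an exploration success, the same holds for every class that did not vote for $y_t$. Either event multiplies $\Psi$ by at most $3/4$. Therefore
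$$A_0+A_1\le\frac{L\ln(2K)}{\ln(4/3)}\le3.5\,L\ln(2K).$$

An exploration round in which $y_t$ has rank $1$ succeeds with probability at least $1/2$. The expected number of these rounds is at most $2\,\mathbb EA_1$.

In any other exploration round, Lemma 1 shows that $W(V)$ decreases in expectation by at least $1/(2\ln(2K))$. The expected number of these rounds is at most $2W\ln(2K)$.

The expected number of mistakes is thus at most
$$\mathbb E[A_0+2A_1]+2W\ln(2K)\le(7L+2W)\ln(2K)\le9W\ln(2K).\qquad∎$$

## 4. Proof of Theorem 2

The first statement follows from Theorem 1.

For the second, let $X=\mathbb N$. The labels are $k$ *colours* and the *numbers* $1,\dots,k$. Let $G_k$ consist of all functions that use only one colour and whose numerical values, summed over all instances, total at most $3k$.

**Oblivious upper bound.** If the label of $x_t$ has already been confirmed, predict it. Otherwise proceed as follows.

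- Before any colour is confirmed, toss a fair coin. On heads, predict a uniformly random colour. On tails, predict the least number not yet refuted at $x_t$, or any number if all are refuted.
- After a colour is confirmed, predict that colour unless it has been refuted at $x_t$. In that case, predict the least unrefuted number.

Each round with a coloured label confirms the colour with probability at least $1/(2k)$. After confirmation, such rounds cause no mistakes. They cost at most $2k$ in expectation.

Now consider an instance with numerical label $j$. Until this label is confirmed, all visits but at most one try the next number with probability at least $1/2$. The $j$th try succeeds. The instance therefore costs at most $2j+1\le3j$ in expectation. Summing gives $M_{\rm obl}\le2k+9k$.

**Adaptive lower bound.** Put $\sigma=\sum_{j\le k}1/j\ge2$ and $T=\lfloor k\sigma/2\rfloor$. In round $t\le T$, present $x_t=t$ and draw $y_t=j$ with probability $1/(j\sigma)$. Stop early if the sum $C$ of the confirmed numbers exceeds $k$.

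Every such move is legal. Some colour $c$ has been predicted at most $T/k\le k$ times so far. Assign the number $1$ to those instances. Give confirmed instances their confirmed labels, give $x_t$ the label $y_t$, and give all other instances the colour $c$. This function is consistent with the feedback, and its numerical values total at most $3k$.

Whatever the learner predicts, a round increases $C$ by at most $1/\sigma$ in expectation. By Markov's inequality, all $T$ rounds are played with probability at least $1/2$. Each round played is a mistake with conditional probability at least $1-1/\sigma\ge1/2$. Hence $M_{\rm ad}\ge T/4\ge(k\ln k)/16$. ∎

Since $W(G_k)\le22k$, this example also shows that the logarithm in Theorem 1 is necessary.

The class $G_k$ has $L\ge3k$ and $K=2k$. For it, the upper bounds in (1) are vacuous until $T$ is of order $k^2$. Theorem 3 is nontrivial once $T$ is of order $k\log^3k$.

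## 5. The upper bound in Theorem 3

Put $\lambda=W\ln(KT+1)$.

### 5.1 Online sketches

**Lemma 3.** For each integer $k\ge1$, there is a set $\mathcal E$ of experts, fixed in advance, with these properties.

1. $\ln|\mathcal E|\le\lambda/k$.
2. In round $t$, each $e\in\mathcal E$ outputs a list $e_t$ of at most $k$ labels, determined by $x_1,\dots,x_t$.
3. For every $h\in H$ and every $x_1,\dots,x_T$, some $e\in\mathcal E$ has $h(x_t)\in e_t$ for all $t$.

*Proof.* Fix an enumeration of each set $H(x)$. An expert is a partial function from $[T]$ to $[K]$ defined on at most $W/k$ rounds. There are at most $(KT+1)^{W/k}$ experts.

An expert keeps a class $V$, initially $H$. If it is undefined at $t$, it outputs the labels of rank at most $k$ in $V(x_t)$ and does not update. If it maps $t$ to $i$, it outputs the $i$th label $y$ of $H(x_t)$ and replaces $V$ by $V_{x_t,y}$. If that label does not exist or $V$ becomes empty, it outputs empty lists from then on.

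Given $h$, run this procedure and supply the label $h(x_t)$ exactly when its rank exceeds $k$. Then $h$ stays in $V$. By Lemma 1, each update lowers $W(V)$ by at least $k$. There are at most $W/k$ updates, so the run is that of an expert in $\mathcal E$. ∎

### 5.2 The algorithm

Let $J=\lceil\log_2K\rceil$. For $0\le j<J$, let $\mathcal E_j$ be the expert set for $k=2^j$. Set
$$\theta=(J^2\lambda/T)^{1/3},\qquad\rho_j=\frac{\theta^2}{2^{j+1}J},\qquad\eta=\theta^2.$$
We must show that the regret is at most $19\theta T$, so we may assume $\theta\le1/2$.

*Filter* $j$ keeps weights on $\mathcal E_j$. A *selector* keeps separate weights on $\mathcal E_0$. All weights start at $1$. Round $t$ has five steps.

**Step 1: filter the labels.** Set $\Lambda_t^J=H(x_t)$. For $j=J-1,\dots,0$, let $\Lambda_t^j$ consist of those $y\in\Lambda_t^{j+1}$ for which the experts with $y\in e_t$ hold at least a $\theta$ fraction of filter $j$'s weight. Let $D_t^j=\Lambda_t^{j+1}\setminus\Lambda_t^j$ be the labels discarded by filter $j$.

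Lists in $\mathcal E_j$ have at most $2^j$ labels, and $|H(x_t)|\le2^J$. Hence $|\Lambda_t^j|\le2^j/\theta$ for all $0\le j\le J$, and so
$$\sum_{j<J}\rho_j|D_t^j|\le\theta.\tag{2}$$

**Step 2: collect advice.** Let $\bot$ be a new symbol, and let $A_t=\Lambda_t^0\cup\{\bot\}$. For $e\in\mathcal E_0$, set $a_t(e)=y$ if $e_t=\{y\}\subseteq\Lambda_t^0$, and $a_t(e)=\bot$ otherwise. Let $P_t(a)$ be the fraction of the selector's weight on experts with $a_t(e)=a$. Put $p_t=(1-\theta)P_t$.

**Step 3: predict.** Draw $\hat a_t$ as follows. Each $y\in D_t^j$ has probability $\rho_j$. Each $a\in A_t$ has probability $p_t(a)$. The remaining probability, which is nonnegative by (2), goes to an idle outcome. Predict $\hat a_t$ if it is a label, and predict arbitrarily otherwise.

**Step 4: update the filters.** If $\hat a_t=y_t\in D_t^j$, filter $j$ doubles the weight of every expert with $y_t\in e_t$.

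**Step 5: update the selector.** For $a\in A_t$, let
$$\ell_t(a)=\mathbf 1[a\ne y_t],\qquad\hat\ell_t(a)=\frac{\ell_t(a)\mathbf 1[\hat a_t=a]}{p_t(a)+\eta}.$$
The vector $\hat\ell_t$ is computable from the feedback. The selector multiplies the weight of $e$ by $\exp(-\eta\hat\ell_t(a_t(e)))$. This is the implicit-exploration update of Neu [13].

### 5.3 Analysis

Write $\mathbb E_t$ for expectation conditional on the past and on $(x_t,y_t)$. We use the following consequence of Jensen's inequality:
$$\text{if }\ \mathbb E\exp(Z_e)\le1\ \text{ for all }e\in\mathcal E,\quad\text{then}\quad\mathbb E\max_eZ_e\le\ln|\mathcal E|.\tag{3}$$

The first lemma says that the filters rarely discard a correct label proposed by any one expert.

**Lemma 4.** Let $m_j(e)=|\{t:y_t\in D_t^j\cap e_t\}|$. Then
$$\sum_{j<J}\mathbb E\max_{e\in\mathcal E_j}m_j(e)\le10\theta T.$$

*Proof.* Let $T_j=|\{t:y_t\in D_t^j\}|$. The sets $D_t^j$ are disjoint for fixed $t$, so $\sum_jT_j\le T$.

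Each round counted by $T_j$ triggers an update of filter $j$ with conditional probability exactly $\rho_j$. The number $N_j$ of updates therefore satisfies $\mathbb EN_j=\rho_j\mathbb ET_j$.

Let $n_j(e)$ count the doublings of $e$. An update doubles less than a $\theta$ fraction of the weight, because $y_t$ was discarded. Hence $2^{n_j(e)}\le|\mathcal E_j|(1+\theta)^{N_j}$, which gives
$$n_j(e)\ln2\le\ln|\mathcal E_j|+\theta N_j.$$

A Bernoulli variable $\xi$ with mean $\rho_j$ has $\mathbb E2^{-\xi}=1-\rho_j/2\le\exp(-\rho_j/2)$. Applying this round by round shows that
$$Z_e=\rho_jm_j(e)/2-n_j(e)\ln2$$
satisfies the hypothesis of (3). Combining the two bounds,
$$\mathbb E\max_em_j(e)\le\frac{4\ln|\mathcal E_j|}{\rho_j}+2\theta\,\mathbb ET_j\le\frac{8J\lambda}{\theta^2}+2\theta\,\mathbb ET_j.$$
Sum over $j$ and use $J^2\lambda/\theta^2=\theta T$. ∎

**Lemma 5.**
$$\mathbb E\Big[\sum_t\langle P_t,\ell_t\rangle-\min_{e\in\mathcal E_0}\sum_t\ell_t(a_t(e))\Big]\le8\theta T.$$

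*Proof.* For $z\ge0$ we have $\exp(-z)\le1-z+z^2/2$. So round $t$ changes the logarithm of the selector's total weight by at most $-\eta\langle P_t,\hat\ell_t\rangle+\frac{\eta^2}2\langle P_t,\hat\ell_t^2\rangle$. Comparing the total weight with the weight of any one expert $e$ gives
$$\sum_t\langle P_t,\hat\ell_t\rangle-\sum_t\hat\ell_t(a_t(e))\le\frac\lambda\eta+\frac\eta2\sum_t\langle P_t,\hat\ell_t^2\rangle.$$

We have $\sum_aP_t(a)/(p_t(a)+\eta)\le2|A_t|\le4/\theta$. Therefore
$$\mathbb E_t\langle P_t,\hat\ell_t^2\rangle\le4/\theta,\qquad\mathbb E_t\langle P_t,\ell_t-\hat\ell_t\rangle\le4\eta/\theta.$$

For $p>0$, the inequality $\exp(z)\le1/(1-z)$ on $[0,1)$ gives $\exp(\eta/(p+\eta))\le1+\eta/p$. It follows that $\mathbb E_t\exp(\eta\hat\ell_t(a))\le\exp(\eta\ell_t(a))$ for every $a\in A_t$. By (3),
$$\mathbb E\max_e\sum_t\big(\hat\ell_t(a_t(e))-\ell_t(a_t(e))\big)\le\lambda/\eta.$$

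Adding these bounds gives $2\lambda/\eta+6\eta T/\theta\le8\theta T$. ∎

To finish, fix the realized sequence and let $h$ be a best hypothesis for it. Let $e^j\in\mathcal E_j$ be the sketch of $h$ given by Lemma 3.

Suppose $h(x_t)=y_t$. Then either $y_t\in\Lambda_t^0$, so that $a_t(e^0)=y_t$, or $y_t\in D_t^j\cap e_t^j$ for some $j$. Hence, on every realization,
$$\min_{e\in\mathcal E_0}\sum_t\ell_t(a_t(e))\le\sum_t\mathbf 1[h(x_t)\ne y_t]+\sum_{j<J}\max_{e\in\mathcal E_j}m_j(e).$$

The learner errs in round $t$ with conditional probability at most $\theta+\langle P_t,\ell_t\rangle$. By Lemmas 4 and 5, its expected regret is at most $(1+10+8)\theta T$. Nothing in the argument required the sequence to be fixed in advance. ∎

## 6. Proof of Theorem 4

The upper bounds follow from Theorem 3, from (1), and from $L\le W\le2B$. The lower bounds come from one construction.

**Proposition 6.** Let $n,k\ge1$, $d\ge16$ and $T\ge n^3kd$ be integers, and put $\Gamma=\sqrt{nkdT}$. There is a finite class with
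$$|Y|\le8nk,\qquad L\le d,\qquad W\le(n+d)k,\qquad R_T\ge\Gamma/2000.$$
If $k=1$, it also has $B\le n+d$.

The class hides a linear function in one of $n$ groups of labels. Without noise, the costs of finding the group and learning the function add. With noise, the right group looks like the others until a constant fraction of the function has been learned, and the costs multiply.

### 6.1 The class

Choose a power of two $q$ with $4\Gamma\le ndq<8\Gamma$, and put $\mu=Tk/q$. Since $\Gamma\ge n^2kd$,
$$q\ge4nk,\qquad\mu>\Gamma/8\ge2,\qquad T\le\frac{ndq^2}{16k}\le\frac{dq^3}{64}.$$
As $q\ge4$ and $d\ge16$, it follows that
$$Tq^{1-d/2}\le d\,2^{8-d}/64\le2^{-10}.\tag{4}$$

Let $X=\mathbb F_q^d$, and fix $S\subseteq\mathbb F_q\setminus\{0\}$ with $|S|=k$. The labels are a default label $\circ$, the pairs $(g,s)\in[n]\times S$, and $6nk$ *filler* labels. For $g\in[n]$ and $w\in\mathbb F_q^d$, define
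$$h_{g,w}(x)=\begin{cases}(g,\langle w,x\rangle)&\text{if }\langle w,x\rangle\in S,\\ \circ&\text{otherwise.}\end{cases}$$
Let $H$ consist of these functions. Taking $w=0$ gives the constant function $\circ$.

**Bounds on $L$ and $W$.** In any shattered tree, follow edges whose label is not $\circ$. The first edge fixes $g$, and each edge reveals $\langle w,x\rangle$. An instance in the span of the earlier ones would have only one feasible label. The instances on the path are therefore linearly independent, so there are at most $d$ of them. The root has at most $nk+1$ children, and later nodes have at most $k+1$. Thus $L\le d$ and $W\le(n+d)k$.

**Bound on $B$.** Suppose $k=1$ and $S=\{s\}$. A deterministic learner keeps a set of known equations for $w$. If they imply $\langle w,x_t\rangle=s$, it predicts $(g,s)$ for the first unrefuted $g$. Otherwise it predicts $\circ$. A mistake of the first kind refutes $g$. A mistake of the second kind yields a new linearly independent equation $\langle w,x_t\rangle=s$. Thus $B\le n+d$.

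### 6.2 Two random sequences

Draw $g$ uniformly from $[n]$, and draw the $x_t$ independently and uniformly from $X$. Given a value $u_t\in\mathbb F_q$, generate $y_t$ using a fresh uniform filler $z_t$ and a fresh random *mode*:

- With probability $1/4$, set $y_t=\circ$.
- For each pair $(g',s)$ with $g'\ne g$, with probability $1/(2q)$, set $y_t=(g',s)$.
- With probability $1/2$, use the *signal mode*: set $y_t=(g,u_t)$ if $u_t\in S$, and $y_t=z_t$ otherwise.
- With the remaining probability, set $y_t=z_t$.

Under $\mathbb P_0$, the $u_t$ are independent and uniform. Under $\mathbb P_1$, we set $u_t=\langle w,x_t\rangle$ for a single uniform $w$. Both sequences can be drawn before play begins.

Fix a learner with worst-case expected regret $R$. Let $N$ count its predictions other than $\circ$.

Under $\mathbb P_0$, the labels are i.i.d. and independent of $g$ and of the instances. Indeed, every pair has probability $1/(2q)$. The label $\circ$ has probability $1/4$, and every other label has probability at most $1/8$. Comparing with the constant function $\circ$ gives
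$$R\ge\mathbb E_0N/8.\tag{5}$$

Under $\mathbb P_1$, condition on $g$, $w$, $x_t$ and the past. The label $\circ$ has probability $1/4$. If $u_t\in S$, the label $(g,u_t)$ has probability $1/2$. All other labels have probability at most $1/8$. So $h_{g,w}$ is always optimal, and predicting $\circ$ when $u_t\in S$ loses $1/4$. With $A=|\{t:u_t\in S\}|$, we get
$$R\ge\tfrac14\,\mathbb E_1(A-N)_+.\tag{6}$$

### 6.3 The sequences are hard to distinguish

**Lemma 7.**
$$\mathbb P_1(N\le\mu/4)\ge\mathbb P_0(N\le\mu/4)-\frac{4\,\mathbb E_0N}{ndq}-\frac1{32}.$$

*Proof.* We express the feedback through queries about $u_t$, and then control the likelihood ratio.

*Queries.* In signal mode, let $Q_t=\{s\}$ if $\hat y_t=(g,s)$, and let $Q_t=S$ if $\hat y_t=z_t$. In all other cases, let $Q_t=\emptyset$. The *answer* in round $t$ is $u_t$ if $u_t\in Q_t$, and "none" otherwise. The learner's feedback is determined by $g$, the mode, $z_t$, $\hat y_t$ and the answer.

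Let $\mathcal F_t$ be generated by $g$, the learner's coins, and the instances, modes, fillers and answers of the first $t$ rounds. Then $N$ is $\mathcal F_T$-measurable.

Under $\mathbb P_0$, the prediction $\hat y_t$ is independent of $g$. Hence
$$\mathbb E_0\sum_t|Q_t|\le\frac12\Big(\frac1n+\frac k{6nk}\Big)\mathbb E_0N\le\frac{\mathbb E_0N}n.\tag{7}$$

*The likelihood ratio.* Under $\mathbb P_0$, each answer $u\in Q_t$ has conditional probability $1/q$. The answer "none" has conditional probability $1-|Q_t|/q>0$. Let $C_t$ be the product of the reciprocals of these probabilities for the first $t$ realized answers. It is nondecreasing, with $C_0=1$.

Let $V_t\subseteq\mathbb F_q^d$ be the set of vectors $w$ consistent with these answers. The likelihood ratio of $\mathbb P_1$ to $\mathbb P_0$ on $\mathcal F_t$ is
$$Z_t=C_t|V_t|/q^d.$$
It is a $\mathbb P_0$-martingale with mean $1$.

Put $\beta=|Q_t|/q$. The conditional expected increase of $\ln C_t$ in round $t$ is
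$$\beta\ln q+(1-\beta)\ln\frac1{1-\beta}\le\beta(\ln q+1)\le2\beta\ln q.$$
By (7) and Markov's inequality,
$$\mathbb P_0(C_T>q^{d/2})\le\frac{4\,\mathbb E_0N}{ndq}.\tag{8}$$

*Its variance.* Suppose $V_{t-1}\ne\emptyset$. Let $\nu$ be the law of $\langle w,x_t\rangle$ for $w$ uniform in $V_{t-1}$. Then $Z_t/Z_{t-1}$ is the probability of the realized answer when $u_t\sim\nu$, divided by its probability when $u_t$ is uniform.

Applying a function to $u_t$ cannot increase $\chi^2$-divergence. Given $\mathcal F_{t-1}$, $x_t$, the mode and $z_t$, the $\mathbb P_0$-expectation of $(Z_t/Z_{t-1}-1)^2$ is therefore at most $q\sum_u\nu(u)^2-1$.

Two distinct vectors have equal inner products with a uniform $x_t$ with probability $1/q$. So the average of $\sum_u\nu(u)^2$ over $x_t$ is at most $1/|V_{t-1}|+1/q$. Thus
$$\mathbb E_0\big[(Z_t-Z_{t-1})^2\mid\mathcal F_{t-1}\big]\le\frac{qZ_{t-1}^2}{|V_{t-1}|}=q^{1-d}C_{t-1}Z_{t-1}.$$
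The last expression is also a valid bound when $V_{t-1}=\emptyset$, since then $Z_t=Z_{t-1}=0$.

Let $\tau$ be the first $t$ with $C_t>q^{d/2}$, or $T$ if there is none. For $t\le\tau$ we have $C_{t-1}\le q^{d/2}$. Orthogonality of martingale increments and (4) give
$$\mathbb E_0(Z_\tau-1)^2\le Tq^{1-d/2}\le2^{-10}.$$

On the event $G=\{N\le\mu/4,\ C_T\le q^{d/2}\}$ we have $\tau=T$. By Cauchy–Schwarz,
$$\mathbb P_1(G)=\mathbb E_0[Z_\tau\mathbf 1_G]\ge\mathbb P_0(G)-1/32.$$
Together with (8), this proves the lemma. ∎

**Proof of Proposition 6.** Suppose $R<\Gamma/2000$. By (5), $\mathbb E_0N\le\Gamma/250$. Since $\mu>\Gamma/8$, Markov's inequality gives $\mathbb P_0(N>\mu/4)\le32/250$. Since $ndq\ge4\Gamma$, Lemma 7 gives
$$\mathbb P_1(N\le\mu/4)\ge1-\frac{32}{250}-\frac1{250}-\frac1{32}>0.8.$$

Given $w\ne0$, the variable $A$ is binomial with mean $\mu$. Its median is at least $\lfloor\mu\rfloor\ge\mu/2$. Hence $\mathbb P_1(A\ge\mu/2)\ge(1-q^{-d})/2>0.45$.

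So $A-N\ge\mu/4$ with probability at least $1/4$. By (6), $R\ge\mu/64>\Gamma/512$, a contradiction. ∎

### 6.4 Choice of parameters

**Part (a).** Put $K'=\lfloor K_0/8\rfloor$ and
$$d=L_0,\qquad k=\min\Big\{K',\Big\lfloor\frac{W_0}{2d}\Big\rfloor\Big\},\qquad n=\Big\lfloor\min\Big\{\frac{K'}k,\Big(\frac T{kd}\Big)^{1/3}\Big\}\Big\rfloor.$$
Then $n,k\ge1$ and $T\ge n^3kd$. The class of Proposition 6 has $|Y|\le K_0$, $L\le L_0$ and $W\le K'+W_0/2\le W_0$.

If $k=K'$, then $\Gamma^2\ge K'L_0T$. Otherwise $kd\ge W_0/4$, and
$$\Gamma^2\ge\tfrac12\min\big\{K'L_0T,\ (W_0/4)^{2/3}T^{4/3}\big\}.$$
In both cases $\Gamma=\Omega(\Phi)$.

**Part (b).** Take $k=1$, $d=\lfloor B_0/2\rfloor$ and $n=\lfloor\min\{d,(T/d)^{1/3}\}\rfloor$. Then $B\le B_0$ and $\Gamma^2\ge\frac12\min\{d^2T,\ d^{2/3}T^{4/3}\}$. Again $\Gamma=\Omega(\Phi)$. ∎

## 7. Scope

Theorems 1 and 3 hold for every class. The rates in Theorem 4 are worst-case over classes with given dimensions, and an individual class may have smaller regret at long horizons. We do not determine the logarithmic factor in the agnostic rate. Like the earlier algorithms for general classes, ours are not computationally efficient.
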